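\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{crl}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{cnj}{Conjecture}
\newtheorem{rem}{Remark}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\n{{\mathfrak n}}
\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}
\def\a{{\mathfrak a}}
\def\gs{{\mathfrak{sl}}}
\def\J{{\mathcal J}}
\def\e{{\mathsf e}}
\def\inv{{\rm inv}}
\title{Weight Multiplicities of multi-variable \\ Weyl Modules are not Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\def\theenumi{\roman{enumi}}
\def\labelenumi{(\theenumi)}

\begin{abstract}
Loktev conjectured that the multiplicity of the weight $\lambda-\mu$ in a local Weyl module is a polynomial in the highest weight $\lambda$. We show that in any number $d\ge2$ of variables this fails for $\mathfrak{so}_8$, even at a smooth point and for arbitrarily large $\lambda$. We also disprove the Feigin--Loktev parking function conjecture, and find a singular point where a multiplicity for $\gs_2$ is governed by a Pell equation.
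\end{abstract}

\maketitle

\section*{Introduction}

Local Weyl modules were introduced by Chari and Pressley \cite{CP} for currents in one variable, and by Feigin and Loktev \cite{FL2} for currents on any affine variety. In one variable their characters are products of fundamental ones \cite{CP,CL,FoLi,N}. In several variables they include the diagonal coinvariants of symmetric groups, and few characters are known.

Let $A$ be a finitely generated commutative algebra with a maximal ideal $\m$, and let $W(\lambda)$ be the corresponding Weyl module over $\g\otimes A$. Write $W_\mu(\lambda)$ for its subspace of weight $\lambda-\mu$. The following is Conjecture~1 of \cite{L}, where the degrees of the polynomials are also predicted.

\begin{cnj}[Loktev]
Fix $\mu$.
\begin{enumerate}
\item If $A=\CC[x_1,\dots,x_d]$, $d>0$, then $\dim W_\mu(\lambda)$ is a polynomial function of the dominant weight $\lambda\in P^+$.
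\item For any $(A,\m)$ there is $\nu$ such that $\dim W_\mu(\lambda)$ is a polynomial function on $\nu+P^+$.
\end{enumerate}
\end{cnj}

Loktev proved this for smooth curves. For $d=2$ and $\g=\mathfrak{gl}_r$ he proved polynomiality for certain modules built from parking functions, which Feigin and Loktev \cite{FL3} had conjectured to be the Weyl modules.

We disprove both parts of the conjecture. The first three rows of the table give the earlier results, and the last three give ours.

\medskip
\begin{center}\small
\begin{tabular}{|c|c|c|c|}
\hline
$\g$ & point & $\dim W_\mu(\lambda)$ & reference\\
\hline\hline
any & smooth, $d=1$ & polynomial & \cite{L}\\
\hline
$\gs_r$, $\lambda=n\omega_1$ & smooth, $d=2$ & polynomial & \cite{H,FL2,L}\\
\hline
$\gs_r$, $\lambda=n\omega_1$ & $xy=0$ & polynomial for $n\ge1$ & \cite{Ku}\\
\hline\hline
types $D$, $E$ & smooth, $d\ge2$ & not polynomial on any $\nu+P^+$ & Theorem~\ref{main}\\
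\hline
$\gs_6$ & smooth, $d\ge2$ & not polynomial on $P^+$ & Theorem~\ref{six}\\
\hline
$\gs_2$ & singular, $d=2$ & not eventually quasi-polynomial & Theorem~\ref{pell}\\
\hline
\end{tabular}
\end{center}
\medskip

So at a smooth point of positive dimension $d$, either part of the conjecture holds for all $\g$ if and only if $d=1$. The example for $\gs_6$ also refutes the conjecture of \cite{FL3} (Corollary~\ref{park}). We do not decide whether (ii) holds at smooth points when the Dynkin diagram has no trivalent vertex, in particular in type $A$.

In Section 1 we present Weyl modules by relations and describe their dependence on $\lambda_j$ when $\alpha_j$ occurs once in $\mu$. Section 2 contains the three counterexamples.

\section{Relations in Weyl modules}

\subsection{Notation}

Let $\g=\n_-\oplus\h\oplus\n_+$ be a simple complex Lie algebra with Chevalley generators $e_i,f_i$ and root vectors $f_\beta\in\n_-$. We write $\lambda=\sum\lambda_i\omega_i$ and $\mu=\sum\mu^i\alpha_i$.

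For $A=\CC[x_1,\dots,x_d]$ we take $\m=(x_1,\dots,x_d)$ and denote by $S^i$ the space of forms of degree $i$. The numbers
$$s_i=\dim S^i=\binom{i+d-1}{d-1},\qquad \ell(b)=\dim A/\m^b=\binom{b+d-1}{d}$$
are polynomial in $i\ge0$ and $b\ge0$. Any smooth point of dimension $d$ gives the same Weyl modules as this one \cite{FL2}.

We regard elements of $A^{\otimes k}$ as functions of points $z_1,\dots,z_k$, and $S^k(A)$ as the subalgebra of symmetric ones. For $a\in A$ let $h_j(a)$ be the complete symmetric polynomial of degree $j$ in $a(z_1),\dots,a(z_k)$. For $n\ge k$ let $\J_k(n)\subset A^{\otimes k}$ be the ideal generated by all $h_j(a)$ with $a\in\m$ and $j\ge n+1-k$. It also contains the polarizations of these elements with respect to $a$.

For $K\subset\{1,\dots,k\}$ let $h^K_j(a)$ involve only the points $z_i$, $i\in K$. The identity $h_j^K=h_j^{K\setminus i}+a(z_i)h^K_{j-1}$ gives, by induction,
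\begin{equation}\label{sub}
\J_k(n)=\bigl(\,h^K_{n+1-|K|}(a)\ :\ a\in\m,\ K\ne\emptyset\,\bigr).
\end{equation}

\subsection{Highest weight relations}

For $\lambda\in P^+$ the module $W(\lambda)$ is generated by a vector $v$ of weight $\lambda$ with the relations
$$(\n_+\otimes A)v=0,\qquad (\h\otimes\m)v=0,\qquad (f_i\otimes1)^{\lambda_i+1}v=0.$$
It is finite-dimensional (see \cite{FL2,CFK}). We identify $S^k(f_i\otimes A)$ with $S^k(A)$ by $(f_i\otimes a)^k\mapsto a^{\otimes k}$. The next statement is a form of the standard consequences of Garland's identity \cite{G,CP}.

\begin{prop}\label{rel}
For $1\le k\le\lambda_i+1$ let $J_{i,k}\subset S^k(f_i\otimes A)$ correspond to the ideal of $S^k(A)$ generated by $h_{\lambda_i+1-k}(a)$, $a\in\m$. Then $W(\lambda)$ is the quotient of $U(\n_-\otimes A)$ by the left ideal generated by all $J_{i,k}$. In particular, $J_{i,1}=f_i\otimes\m^{\lambda_i}$.
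\end{prop}

\begin{proof}
The first two relations define the module $U(\n_-\otimes A)v$. In it $f_i^{\lambda_i+1}v$ is killed by $e_i\otimes1$ and by all positive root currents other than $e_i\otimes A$. So this vector generates the submodule
$$U(\n_-\otimes A)\,U(\h\otimes A)\,U(e_i\otimes\m)\,f_i^{\lambda_i+1}v.$$
The algebra $U(e_i\otimes\m)$ is spanned by the powers $(e_i\otimes a)^s$. For $a\in\m$, Gauss decomposition in $SL_2(A[[t]])$ gives Garland's identity
$$\exp(e_i\otimes a)\exp(tf_i)v=\exp\bigl(f_i\otimes t(1+ta)^{-1}\bigr)v.$$
Hence $(e_i\otimes a)^sf_i^{\lambda_i+1}v$ is a nonzero multiple of $h_s(a)\in S^{\lambda_i+1-s}(A)$. Finally, $\h\otimes A$ acts on $S^k(A)$ by multiplication by the power sums, and these generate $S^k(A)$.
\end{proof}

\subsection{Simple roots occurring once}

Let $I=(I_\beta)$ be a family of ideals of $A$ such that $\mathfrak k=\bigoplus f_\beta\otimes I_\beta$ is an ideal of $\n_-\otimes A$. Put $W^I(\lambda)=W(\lambda)/\mathfrak kW(\lambda)$.

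If $\mu^j=1$, then $W^I_\mu(\lambda)$ is an $A$-module: $a\in A$ multiplies the coefficient of the only root vector that involves $\alpha_j$. For $a\in\m$ this is the action of $-\omega_j^\vee\otimes a$, where $\omega_j^\vee$ is the fundamental coweight. We call it the {\em action at the vertex} $j$.

\begin{prop}\label{one}
Let $\mu^j=1$ and $\lambda_j=0$. Let $F$ be the kernel of the natural surjection
$$E=\bigoplus_{\beta^j=1}(f_\beta\otimes A/I_\beta)\otimes W^I_{\mu-\beta}(\lambda)\longrightarrow W^I_\mu(\lambda).$$
Then $W^I_\mu(\lambda+b\omega_j)\cong E/\m^bF$ for all $b\ge0$.
\end{prop}

\begin{proof}
Grade $\n=(\n_-\otimes A)/\mathfrak k$ by the coefficient of $\alpha_j$. By the PBW theorem $U(\n)_1=\n_1\otimes U(\n_0)$. Imposing the relations $J_{i,k}$ with $i\ne j$ gives $E$ in weight $\mu$. The remaining relations are the image of $U(\n_0)(f_j\otimes\m^b)$. This image is $\m^bF$, since the action of $A$ commutes with left multiplication by $U(\n_0)$.
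\end{proof}

The isomorphism is induced by multiplication by root vectors. So it respects the actions at the other vertices $i$ with $\mu^i=1$. For $I=0$ it also respects the operators $e_i,f_i$, $i\ne j$.

Now let $A=\CC[x_1,\dots,x_d]$, $d\ge2$. By a {\em line} we mean a line through the origin, and $\p_t$ denotes the ideal of the line $t\in\PP^{d-1}$. For a finite-dimensional graded $A$-module $Q$, the presentation of the Rees algebra of $\m$ gives
\begin{equation}\label{rees}
\bigoplus_{b\ge0}Q\otimes_A\m^b=Q[t_1,\dots,t_d]\big/\bigl((x_iq)t_j-(x_jq)t_i:\ q\in Q\bigr).
\end{equation}
This defines a coherent sheaf on $\PP^{d-1}$ whose fiber at $t$ is $Q/\p_tQ$. Therefore, for generic $t$,
\begin{equation}\label{lead}
\dim Q\otimes_A\m^b=\dim(Q/\p_tQ)\,\frac{b^{d-1}}{(d-1)!}+O(b^{d-2}).
\end{equation}

\begin{lem}\label{grow}
Let $E=A^c\oplus T$, where $T$ is a direct sum of $\tau$ modules of the form $A/\p_t$. Let $F\subset E$ be a graded submodule of finite codimension, and put $Q=E/(F+T)$. Then for large $b$
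$$\dim E/\m^bF=c\,\ell(b)+\tau b+\dim Q\otimes_A\m^b+{\rm const}.$$
If $T=0$, this holds for all $b\ge0$ with zero constant.
\end{lem}

\begin{proof}
Let $F'$ be the projection of $F$ to $A^c$. Then $\m^bA^c/\m^bF'=Q\otimes_A\m^b$, which accounts for the first and third terms. By the Artin--Rees lemma, $T\cap\m^bF$ is an $\m$-stable filtration of $T$. The module $T$ has dimension one and multiplicity $\tau$, so the codimension of $T\cap\m^bF$ in $T$ is eventually $\tau b+{\rm const}$.
\end{proof}

\section{Explicit counterexamples}

\subsection{Trivalent case $d\ge2$}

Let $A=\CC[x_1,\dots,x_d]$, and let $\p_1,\p_2$ be the ideals of the first two coordinate axes. We write $A/\p_i=\CC[p_i]$. The source of non-polynomiality is the ideal $\J_3(n)$ restricted to three distinct lines in one plane.

\subsubsection{Points on lines}

\begin{lem}\label{two}
For $n\ge2$ the number $r(n)=\dim(A/\p_1\otimes A)/\J_2(n)$ equals $2\binom{n+d-1}{d+1}$.
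\end{lem}

\begin{proof}
Put $m=n-1$. Let $p$ be the coordinate of the first point and $(y,y_2,\dots,y_d)$ those of the second. Define $g^q_j(p,y)$ by
$$G=\sum_j g^q_ju^j=(1-up)^{-1}(1-uy)^{-q-1}.$$
Polarize $h_j(a)$ with $q'$ arguments in $\p_1$. We find that the ideal is $\bigoplus wK_{\deg w}$, summed over the monomials $w$ in $y_2,\dots,y_d$. Here $K_q\subset\CC[p,y]$ is generated by $g^{q'}_j(f(p),f(y))$ with $q'\le q$, $j\ge m-q'$ and $f(0)=0$. Multiplying $G$ by powers of $1-uy$ shows that $q'=q$ suffices. For $q\ge m$ we get the unit ideal, so let $q<m$.

The ideal $K'=(g^q_j:j\ge m-q)$ has finite codimension, since $G$ is a polynomial in $u$ only when $p=y=0$. It is stable under $L_i=p^{i+1}\partial_p+y^{i+1}\partial_y$, $i\ge1$, because
$$L_ig^q_j=(j+i)g^q_{j+i}-\sum_{l=1}^i\bigl(p^l+(q+1)y^l\bigr)g^q_{j+i-l}.$$
So $K'$ is stable under the substitutions $(p,y)\mapsto(f(p),f(y))$ with $f'(0)\ne0$, and by continuity under all of them. Thus $K_q=K'$.

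The differential equation for $G$ in $u$ is a three-term recurrence for the $g^q_j$. Hence $K_q=(g^q_{m-q},g^q_{m-q+1})$ is a complete intersection, and
$$r(n)=\sum_{q<m}\binom{q+d-2}{d-2}(m-q)(m-q+1)=2\binom{m+d}{d+1}.\qedhere$$
\end{proof}

Consider $Q_n=(A/\p_1\otimes A/\p_2\otimes A)/\J_3(n)$ as a module over the third factor.

\begin{lem}\label{three}
Fix $m=n-2\ge1$. For large $b$ we have
$$\dim Q_n\otimes_A\m^b=\sum_{i=0}^{m-1}\binom{m-i+1}{2}s_{i+b}+\kappa(m)\,b+{\rm const},\qquad \kappa(m)=\sum_{0\le 3e<m}\ell(m-3e).$$
\end{lem}

\begin{proof}
The module \eqref{rees} splits according to the total degree in $Q_n$. The ideal $\J_3(n)$ starts in degree $m$, so the degrees below $m$ contribute the first sum.

Consider the sheaf corresponding to degree $m+e$, $e\ge0$. Its fiber at $t$ is obtained by putting $z_3=p_3t$. If $t$ is not in the plane of the first two axes, then the $h_m(a)$ with $a$ linear give all monomials of degree $m$ in $p_1,p_2,p_3$, and the fiber is zero. So the sheaf is supported on a projective line. It remains to show that its length at the generic point of this line is $\ell(m-3e)$ for $3e<m$, and zero otherwise.

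The sheaf is equivariant under rescaling of $x_2$. So this length is the dimension of its restriction to the slice $t=(1,1,\epsilon)$, $\epsilon\in\CC^{d-2}$. Put $R=\CC[\epsilon]$. The restriction is the degree $m+e$ part of $R[p_1,p_2,p_3]/\J_3(n)$.

A linear form takes at our three points the values $X_1p_1$, $X_2p_2$, $X_3p_3$, where
\begin{equation}\label{plane}
X_3=X_1+X_2+\epsilon\cdot\eta
\end{equation}
and $X_1,X_2\in\CC$, $\eta\in\CC^{d-2}$ are arbitrary. The values of the forms of degree $k\ge2$ span over $R$ the same module as $(p_1^k,0,0)$, $(0,p_2^k,0)$, $(0,0,p_3^k)$; use $x_1^k$, $x_2^k$ and $x_1^{k-1}x_2$. By polarization, the relations of degree $m+e$ are therefore spanned over $R$ by the elements
\begin{equation}\label{span}
p^\theta\,\partial_X^\nu\, h_{m+e-|\theta|}(X_1p_1,X_2p_2,X_3p_3),\qquad \nu\le\theta,\quad|\theta|\le e,
\end{equation}
with \eqref{plane} substituted after differentiation. Here $\nu$ and $\theta$ are multi-indices.

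Let $R^*$ be the graded dual of $R$. The dimension we want is that of the space of $R$-linear functionals $\phi$ with values in $R^*$ that kill the relations. Encode $\phi$ by the form $\Phi=\sum\phi(p^\gamma)X^\gamma\in R^*[X_1,X_2,X_3]$ of degree $m+e$.

By \eqref{sub} with $|K|=2$, every monomial of degree at least $m+1$ in two of the $p_i$ is a relation. Hence $\Phi=(X_1X_2X_3)^e\Psi$ with $\deg\Psi=m-2e$. The value of $\phi$ on \eqref{span} is then $\partial^\nu(\Phi/X^\theta)$. After the substitution \eqref{plane}, each $X_i$ acts injectively on $R^*[X_1,X_2,\eta]$. So, by induction on $|\nu|$, our conditions say exactly that all derivatives of $\Psi$ of order at most $e$ vanish under \eqref{plane}.

Write $\Psi=\sum_i(X_3-X_1-X_2)^i\,\Psi_i(X_1,X_2)$ and separate the degrees in $\eta$. The conditions become $\Psi_i=0$ for $i\le e$, and $(\epsilon)^{i-e}\Psi_i=0$ for $i>e$. The subspace of $R^*$ killed by $(\epsilon)^k$ has dimension $\binom{k+d-3}{d-2}$. So the space of solutions has dimension
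$$\sum_{k=1}^{m-3e}(m-3e-k+1)\binom{k+d-3}{d-2},$$
which is $\ell(m-3e)$ for $3e<m$ and zero otherwise.
\end{proof}

\subsubsection{The main theorem}

Let $\g=\mathfrak{so}_8$, with central simple root $\alpha_0$. We call $\alpha_1,\alpha_2,\alpha_3$ the {\em legs}.

\begin{thm}\label{main}
Let $d\ge2$, $\g=\mathfrak{so}_8$ and $\mu=3\alpha_0+\alpha_1+\alpha_2+\alpha_3$. There is no $\nu$ such that $\dim W_\mu(\lambda)$ is a polynomial on $\nu+P^+$. The same holds for any $\g$ of type $D_r$ $(r\ge4)$ or $E_r$, with $\mu$ supported on the subdiagram $D_4$.
\end{thm}

\begin{proof}
By Proposition~\ref{rel} the space $W_\mu(\lambda)$ depends only on the subdiagram supporting $\mu$, so we take $\g=\mathfrak{so}_8$. Write $\lambda=n\omega_0+\sum a_i\omega_i$.

A positive root contains each leg at most once. The roots with at least two legs are $\alpha_0+\alpha_i+\alpha_j$, $\alpha_0+\alpha_1+\alpha_2+\alpha_3$ and $2\alpha_0+\alpha_1+\alpha_2+\alpha_3$. Define three families of ideals.
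\begin{itemize}
\item $I^1_\beta=\p_1$ if $\beta$ contains $\alpha_1$, and $I^1_\beta=0$ otherwise.
\item $I^2_\beta$ is $A$, $\p_1$, $\p_2$ or $0$ according as $\beta$ contains both of $\alpha_1,\alpha_2$, only $\alpha_1$, only $\alpha_2$, or neither.
\item $I^3_\beta=A$ if $\beta$ has at least two legs, and $I^3_\beta=I^2_\beta$ otherwise.
\end{itemize}
Modulo $I^3$, the only nonzero brackets of root vectors are $[f_i,f_0]=f_{\alpha_0+\alpha_i}$. In $W^{I^3}(n\omega_0)$ the element $f_i\otimes a'$ kills $v$. So it acts on polynomials in $f_0\otimes A$ as the derivation sending $f_0\otimes a$ to $f_{\alpha_0+\alpha_i}\otimes aa'$. Thus $W_\mu^{I^3}(n\omega_0)$ is the quotient of $A/\p_1\otimes A/\p_2\otimes A$ by the relations $J_{0,k}$, placed at any $k$ of the three points and multiplied by arbitrary functions. The same argument applies in weight $2\alpha_0+\alpha_i$. By \eqref{sub},
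\begin{equation}\label{ident}
W^{I^3}_\mu(n\omega_0)=Q_n,\qquad \dim W^{I^2}_{2\alpha_0+\alpha_i}(n\omega_0)=r(n)\quad(i=1,2).
\end{equation}

Call a function {\em regular} if it agrees with a polynomial whenever all its arguments exceed some bound. Suppose that $\dim W_\mu(\lambda)$ is regular. We apply Proposition~\ref{one} and Lemma~\ref{grow} at the three legs in turn. In each step the other variables are fixed, and the coefficients of the expansion are functions of them.

{\em First leg.} Here $E$ is free. By $GL_d$-symmetry any line may be used in \eqref{lead}, so
$$\dim W_\mu(\lambda)=c_1\ell(a_1)+\phi_1\frac{a_1^{d-1}}{(d-1)!}+O(a_1^{d-2}),\qquad\phi_1=\dim W^{I^1}_\mu(\lambda-a_1\omega_1).$$
Comparing coefficients, we see that $c_1$, and then $\phi_1$, are regular.

{\em Second leg.} Use the family $I^1$. The roots containing $\alpha_1$ and $\alpha_2$ contribute to $E$ the summand $T=(A/\p_1)^\tau$, where
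$$\tau=\dim\bigl(W_{2\alpha_0+\alpha_3}\oplus W_{2\alpha_0}\oplus W_{\alpha_0}\bigr)(n\omega_0+a_3\omega_3).$$
The other roots contribute a free module. The stabilizer of the first axis in $GL_d$ is transitive on the remaining lines, so the second axis may be used in \eqref{lead}. Dividing $E$ by $T+\p_2E$ replaces $I^1$ by $I^2$. Hence
$$\phi_1=c_2\ell(a_2)+\tau a_2+\phi_2\frac{a_2^{d-1}}{(d-1)!}+O(a_2^{d-2}),\qquad\phi_2=\dim W^{I^2}_\mu(n\omega_0+a_3\omega_3).$$
So $\phi_2+\delta_{d,2}\tau$ is a regular function of $n$ and $a_3$.

{\em Third leg.} Use the family $I^2$. By \eqref{ident}, the roots $\alpha_0+\alpha_i+\alpha_3$ give $T=(A/\p_1)^{r(n)}\oplus(A/\p_2)^{r(n)}$, and $E/(F+T)=Q_n$. So for large $a_3$
$$\phi_2=c_3\ell(a_3)+2r(n)a_3+\dim Q_n\otimes_A\m^{a_3}+{\rm const}.$$
If $d=2$, the same procedure applied to $W_{2\alpha_0+\alpha_3}$ gives $\tau=c_4\ell(a_3)+r(n)a_3+{\rm const}$.

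In the expansion of $\phi_2+\delta_{d,2}\tau$, only $\ell(a_3)$ has degree $d$ in $a_3$. Its coefficient is therefore regular, and we may subtract that term. The function $r(n)$ is regular by Lemma~\ref{two}. The first sum in Lemma~\ref{three} is a polynomial in $m$ and $b$. Taking the coefficient of $a_3$, we conclude that $\kappa(m)$ is regular. But
$$\sum_m\kappa(m)u^m=\frac{u}{(1-u)^{d+1}(1-u^3)}$$
has poles at the primitive cube roots of unity. This is a contradiction.
\end{proof}

\subsection{Parking case $\g=\gs_6$}

We keep $A=\CC[x_1,\dots,x_d]$, $d\ge2$. Let $\gs_4\subset\gs_6$ act on the four middle coordinates. We mark its invariants by the superscript $\inv$. The superscript $ij$ marks the sum of the weight spaces with $\mu^1=i$ and $\mu^5=j$.

\subsubsection{The module $W(2\omega_3)$}

Let $X\in\gs_2$ be the raising operator on $\CC^2$. Let $\Lambda_j$ be the space of $\gs_2$-highest vectors of weight $2j$ in $\bigwedge^6(\CC^6\otimes\CC^2)$. By skew Howe duality \cite{Ho}, $\Lambda_j$ is the irreducible $\gs_6$-module with highest weight $\omega_{3-j}+\omega_{3+j}$, where $0\le j\le3$ and $\omega_0=\omega_6=0$. Put
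$$M=\bigoplus_{j=0}^3S^j\otimes\Lambda_j.$$
Let $g\otimes1$ act on $M$ in the natural way, let $g\otimes x$ with $x\in S^1$ act by $x\otimes(g\otimes X)$, and let $\g\otimes\m^2$ act by zero. Similar actions on exterior powers are used in \cite{FL3} and \cite{CHNT}.

\begin{lem}
We have $W(2\omega_3)\cong M$.
\end{lem}

\begin{proof}
The highest vector $v$ of $\Lambda_0$ satisfies the defining relations. The vector $\prod_{i\le j}(E_{3+i,i}\otimes x_1)v$ is nonzero, and $S^j\otimes\Lambda_j$ is irreducible over $GL_d\times\gs_6$. So $W=W(2\omega_3)$ maps onto $M$.

Let $\mathfrak u=\CC^3\otimes\CC^3$ be the lower left block of $\gs_6$. In $W$ the vector $v$ is killed by $f_i\otimes A$ for $i\ne3$ and by $f_3\otimes\m^2$. So $W/\mathfrak uW$ is a quotient of $S(\mathfrak u\otimes S^1)$. A $GL_3\times GL_3$-type in degree $j$ is a pair $(\pi,\pi')$ of partitions of $j$, with highest weight $(2-\pi_3,2-\pi_2,2-\pi_1,\pi'_1,\pi'_2,\pi'_3)$. To occur in $W/\mathfrak uW$ this weight must be dominant, which forces $\pi=\pi'=(1^j)$. The multiplicity space of this type is $S^j$. So $\dim W\le\dim M$.
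\end{proof}

We need the following invariants. With $\Lambda'^k=\bigwedge^k(\CC^4\otimes\CC^2)$, skew Howe duality gives
$$(\Lambda'^4)^\inv=S^4\CC^2,\qquad(\CC^4\otimes\Lambda'^3)^\inv=(\CC^{4*}\otimes\Lambda'^5)^\inv=S^3\CC^2.$$
If $X^{k+1}$ kills an $\gs_2$-module $Y$, then the highest vectors of $Y\otimes S^k\CC^2$ form a copy of $Y$ with weights shifted by $k$. Therefore
\begin{gather*}
(M^{00})^\inv=S^2,\qquad(M^{11})^\inv=S^1\oplus S^2\xi\oplus S^2\zeta\oplus S^3\xi\zeta,\\
(\CC^4\otimes M^{01})^\inv=S^1\oplus S^2\zeta,\qquad(\CC^{4*}\otimes M^{10})^\inv=S^1\oplus S^2\xi.
\end{gather*}
Here $\xi=-E_{11}\otimes X$ and $\zeta=E_{66}\otimes X$ have square zero on these spaces. A linear form $x$ acts at the vertices $1$ and $5$ by $x\xi$ and $x\zeta$.

\subsubsection{Explicit formula for a multiplicity}

Let $c(a,b)$ be the dimension of the space of $\gs_4$-invariants in $W(a\omega_1+2\omega_3+b\omega_5)^{11}$. These invariants have $\mu=\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4+\alpha_5$.

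\begin{thm}\label{six}
For $a\ge1$ and $b\ge0$ we have
\begin{align*}
c(a,b)={}&\bigl((s_1+s_2)\ell(a)+s_1s_a+s_{a+2}\bigr)\ell(b)+s_1s_b\,\ell(a+1)+s_{b+2}\,\ell(a)+s_2\,\ell(a+b)\\
&+s_1s_{a+b+1}+s_{a+b+2}+s_{a+b+3}+\delta_{b,0}\,(s_2s_a-s_1s_{a+1}).
\end{align*}
Hence part {\rm(i)} of the Conjecture fails for $\gs_6$ and every $d\ge2$.
\end{thm}

\begin{proof}
The second claim follows from the first. Indeed, $s_2s_a-s_1s_{a+1}$ is the dimension of the $GL_d$-module with highest weight $(a,2)$, which is positive for $a,d\ge2$. So $c(2,b)$ is not a polynomial in $b\ge0$. By the Weyl character formula it is an alternating sum of multiplicities $\dim W_{\mu'}$, with the $\mu'$ independent of $b$.

Put $W=W(a\omega_1+2\omega_3)$ and $N=(W^{11})^\inv$. Proposition~\ref{one} and Lemma~\ref{grow} at the vertex $5$ give
$$c(a,b)=\rho\,\ell(b)+\dim N\otimes_A\m^b,\qquad\rho=s_2+\dim(\CC^{4*}\otimes W^{10})^\inv.$$
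We have $(\CC^{4*}\otimes\CC^4\otimes M^{00})^\inv=S^1\oplus S^2$ and $(\CC^{4*}\otimes M^{10})^\inv\cong\m/\m^3$. So the same two statements at the vertex $1$ give
$$\rho=s_2+(s_1+s_2)\ell(a)+s_1s_a+s_{a+2}.$$

{\em The module $N$.} By Proposition~\ref{one} at the vertex $1$, we have $N=E/\m^aF$ with
$$E=A\otimes(S^1\oplus S^2\zeta)\ \oplus\ A\otimes S^2,\qquad F=\ker\bigl(E\to(M^{11})^\inv\bigr).$$
The last summand of $E$ comes from the root vector $E_{61}$. Write elements of $E$ as triples $(f,g,h)$ of polynomials in $u,w\in\CC^d$, of degrees $1,2,2$ in $w$. Here $u$ is the variable of $A$. A bar will denote the substitution $w=u$. At the vertex $5$ a linear form $x$ acts by
$$x\cdot(f,g,h)=(0,\,x(w)f,\,x(u)h).$$

The map $E\to(M^{11})^\inv$ is onto, so we may normalize it to be the identity on $S^1\oplus S^2\zeta$. On the last summand the actions at the two vertices coincide. Moreover, $E_{61}$ is injective on $(M^{00})^\inv$, which has weight $(2,1,1,1,1,0)$. So after rescaling, $h\in S^2$ is mapped to $h(\xi+\zeta)$. In terms of total degree,
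$$F_1=0,\quad F_2=\{\bar f+\bar h=\bar g+\bar h=0\},\quad F_3=\{\bar g+\bar h=0\},\quad F_k=E_k\ \ (k\ge4).$$
The kernel of the bar map on bihomogeneous polynomials is generated by the minors $u_iw_j-u_jw_i$. Multiplying $F$ by $\m^a$, we therefore get $N_k=E_k$ for $k\le a+1$, $N_k=0$ for $k\ge a+4$, and
$$N_{a+2}=S^{a+2}\oplus(S^a\otimes S^2)\ \text{ via }(\bar f+\bar h,\,g+h),\qquad N_{a+3}=S^{a+3}\ \text{ via }\bar g+\bar h.$$

{\em The space $N\otimes_A\m^b$.} We use \eqref{rees} in each degree of $N$. In degrees up to $a+1$, the components $f$, $g$, $h$ contribute
$$s_1s_b\,\ell(a+1),\qquad s_{b+2}\,\ell(a),\qquad s_2\bigl(\ell(a+b)-\ell(b)\bigr).$$
Degree $a+3$ contributes $s_{a+b+3}$. If $b=0$, degree $a+2$ contributes $s_{a+2}+s_2s_a$.

It remains to treat degree $a+2$ for $b\ge1$. Let $\Delta\subset\CC[u,t]$ be the ideal of the minors $u_it_j-u_jt_i$. By Pieri's rule, its power $\Delta^k$ in bidegree $(i,j)$ is the sum of the $GL_d$-modules $(i+j-l,l)$ with $k\le l\le\min(i,j)$. In particular, an element of $\Delta_{i,j}$ lies in $\Delta^2$ if and only if it vanishes to second order on $u=t$.

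The relations coming from $f$ set $w=t$. They leave $\CC[u,t]_{a+2,b}\oplus\CC[u,t]_{a,b+2}$. The relations coming from $h$ are spanned by the pairs
$$(u_it_j-u_jt_i)\,\varphi(t)\cdot\bigl(h(u,u),\,h(u,t)\bigr),\qquad\varphi\in S^{b-1},\quad h\in S^{a-1}\otimes S^2.$$
Their first components fill $\Delta_{a+2,b}$. The two components agree to second order on $u=t$, so a relation with zero first component has its second component in $\Delta^2$. All of $(\Delta^2)_{a,b+2}$ arises in this way, from $h\in\Delta$. So the quotient has dimension
$$\dim(\CC[u,t]/\Delta)_{a+2,b}+\dim(\CC[u,t]/\Delta^2)_{a,b+2}=s_{a+b+2}+s_1s_{a+b+1}.$$
Adding the contributions gives the formula.
\end{proof}

\subsubsection{Comparison with parking functions}

For $d=2$ and a partition $\pi$, Feigin and Loktev \cite{FL3} construct a quotient $V(\pi)$ of the $\mathfrak{gl}_r$ Weyl module $W(\pi)$. As a $\mathfrak{gl}_r$-module it is $\bigoplus\bigotimes_c\bigwedge^{k_c}\CC^r$. The sum runs over the sequences $(k_c)$ with total $|\pi|$ whose partial sums are at least those of the transposed partition $\pi^t$. Their Conjecture~1 states that $W(\pi)=V(\pi)$.

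\begin{crl}\label{park}
For $r=6$ and $\pi=(6,4,4,2,2,0)$ we have $W(\pi)\ne V(\pi)$.
\end{crl}

\begin{proof}
We count $\gs_4$-invariants of weight $(5,3,3,3,3,1)$. In $W(\pi)$ there are $c(2,2)=186$ of them by Theorem~\ref{six}.

In $V(\pi)$ there are six tensor factors. The first basis vector of $\CC^6$ is absent from exactly one factor $i$, and the last one is present in exactly one factor $j$. Let $n_c\le4$ be the number of middle basis vectors in the factor $c$, so that $\sum n_c=12$. With $n^0=(4,4,2,2,0,0)$, the condition on partial sums reads
$$\sum_{c\le s}(n_c-n^0_c)\ge[i\le s]-[j\le s]\qquad\text{for all }s,$$
where a bracket is $1$ if the inequality in it holds and $0$ otherwise. The table lists the solutions $(n,i,j)$ and the dimension of $(\bigotimes\bigwedge^{n_c}\CC^4)^\inv$ for each.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$(n_1+n_2,\ n_5+n_6)$ & $n_3$ & solutions & invariants & total\\
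\hline\hline
$(8,0)$ & $1,2,3,4$ & $9,21,22,22$ & $1,1,1,1$ & $74$\\
$(7,0)$ & $2,3,4$ & $9,12,12$ & $1,1,1$ & $33$\\
$(8,1)$ & $1,2,3$ & $9,12,12$ & $1,1,1$ & $33$\\
$(7,1)$ & $2,3,4$ & $9,9,9$ & $2,2,1$ & $45$\\
\hline
\end{tabular}
\end{center}
The sum is $185$.
\end{proof}

\subsection{Singular case $\g=\gs_2$}

Let $B=\CC[x_1,x_2]$. Let $N=N_0\oplus\dots\oplus N_3$ be the graded $B$-module with $N_i=S^i\otimes\CC^2$ for $i\le2$ and $N_3=\CC^2$, where the monomials $x_1^3$, $x_1^2x_2$, $x_1x_2^2$, $x_2^3$ act from $N_0$ to $N_3$ by the matrices $2E_{21}$, $-1$, $-2E_{12}$, $0$. Let $N'$ be the free $B/(x_1,x_2)^2$-module with basis $v_1,\dots,v_4$.

Define a commutative $B$-bilinear product on $\a=N\oplus N'$ as follows: $N\a=0$, $v_iv_j=0$ for $i\ne j$, and the $v_i^2$ form a basis of $x_1N_1$. Then $\a^2=x_1N_1\oplus N_3$ and $\a^3=0$. Put
$$A=B\oplus\a,\qquad\m=(x_1,x_2)\oplus\a.$$
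Thus ${\rm Spec}\,A$ is a plane with an embedded point.

\begin{thm}\label{pell}
For this $A$ and $\g=\gs_2$ there is a polynomial $P$ such that, for large $n$,
$$\dim W_{2\alpha}(n\omega)=\begin{cases}P(n)+2&\text{if $(n-3)^2+1$ is twice a square,}\\P(n)&\text{otherwise.}\end{cases}$$
The first case occurs for an infinite set of $n$ of density zero. So this dimension is not eventually a quasi-polynomial.
\end{thm}

\begin{proof}
By Proposition~\ref{rel} and \eqref{sub}, our space is the quotient of
$$S^2(A)=S^2(B)\oplus(\a\otimes B)\oplus S^2(\a)$$
by the ideal generated by $h_j(a)$, $a\in\m$, $j\ge n-1$. Denote the two points by $x$ and $y$, and put $m=n-2$. Let $K^c_m\subset B\otimes B$ be the ideal generated by the integrals
$$\int_0^1(1-t)^{c-1}\bigl((1-t)a(x)+ta(y)\bigr)^jdt,\qquad a\in(x_1,x_2),\quad j\ge m.$$
For $c=1$ the integral is $h_j(a)/(j+1)$. Differentiating it with respect to $a(x)$ raises $c$ and lowers $j$ by one. Also $K^1_{m+1}\subset K^2_m$.

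Now polarize, and recall that $\a$ is killed by the forms of degree $4$. For large $n$ we find that our ideal is the direct sum of the corresponding ideal of $S^2(B)$ and of
$$\a K^2_m+\a^2K^3_{m-1}\subset\a\otimes B.$$
The quotient of $S^2(B)$ has dimension $\binom{n+1}{2}\binom{n+1}{3}/(n+1)$ by \cite{H,FL2} (see \cite{L}). This is a polynomial, so it remains to study $\a\otimes B$.

Put $\delta=y-x$ and $D=\sum x_i\,\partial/\partial y_i$. Let $\e=\sum\delta_i\,\partial/\partial y_i$ be the operator of degree in $\delta$. The operator
$$TF=\int_0^1(1-t)F(x,x+t\delta)\,dt=\frac1{(\e+1)(\e+2)}F$$
is invertible and linear over functions of $x$. Evaluating beta integrals, we get for a polynomial $F(y)$
\begin{gather*}
\delta_iTF=T(1+2\e^{-1})(\delta_iF),\qquad\int_0^1(1-t)^2F(x+t\delta)\,dt=2T(\e+3)^{-1}F,\\
\int_0^1t(1-t)^2\delta_i\delta_jF(x+t\delta)\,dt=2T\e^{-1}(\delta_i\delta_jF).
\end{gather*}
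The last integral comes from one quadratic argument in the polarization, since
$$(1-t)x_ix_j+ty_iy_j=(x_i+t\delta_i)(x_j+t\delta_j)+t(1-t)\delta_i\delta_j.$$

Apply $T^{-1}$ to all the relations. They then contain all elements of $y$-degree at least $m$, and all elements of $N_3\otimes B$ of $y$-degree at least $m-1$. In $N'\otimes B$, and in $N\otimes B$ outside total degree $m+1$, they contain nothing else. So these parts contribute a polynomial in $n$.

In total degree $m+1$ we are left with $(N_2\otimes S^{m-1})\oplus(N_3\otimes S^{m-2})$. By the formulas above, $K^2_m$ gives the relations $N_0\cdot\e^{-1}Z$. Here $Z$ is any form of degree $m+1$ that vanishes on $y=x$ and has no terms of $y$-degree below $m-1$.

On $y$-degree $j$ we have $\e=j-D$. So the components of $Y=\e^{-1}Z$ satisfy $jY_j=DY_{j+1}$ for $j\le m-2$. The equation for $j=0$ then says that $Y_{m-1}$ vanishes on $y=x$. Every such $Y_{m-1}$ occurs: define the lower components by this recursion and take the higher ones to be zero. The ideal $K^3_{m-1}$ is treated in the same way, with $\e+3$ in place of $\e$. Thus the relations are the pairs
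\begin{align*}
&\Bigl(Y,\frac{DY}{m-2}\Bigr),&&Y=(x_1y_2-x_2y_1)(x_1G_1+x_2G_2),\quad G_i\in N_0\otimes S^{m-2},\\
&\Bigl(Y',\frac{DY'}{m+1}\Bigr),&&Y'\in x_1N_1\otimes S^{m-1}.
\end{align*}
Modulo $x_1N_1$ we have $Y\equiv-x_2^2y_1G_2$, which vanishes only if $G_2=0$. The two denominators differ, so the relations span a space of dimension $4m+2(m-1)+{\rm rk}\,\Theta$. Here $\Theta$ is the operator $G_1\mapsto x_1(x_1y_2-x_2y_1)DG_1$ on $\CC^2\otimes S^k$, $k=m-2$. By the definition of $N$,
$$\Theta=\begin{pmatrix}y_1\partial_1-y_2\partial_2&2y_1\partial_2\\2y_2\partial_1&y_1\partial_1-y_2\partial_2\end{pmatrix}.$$

The vectors $(y_2^k,0)$ and $(0,y_1^k)$ are eigenvectors of $\Theta$ with eigenvalues $\mp k$. For $1\le i\le k$, the vectors $(y_1^iy_2^{k-i},0)$ and $(0,y_1^{i-1}y_2^{k-i+1})$ span an invariant plane. On it $\Theta$ is nonzero and has determinant
$$(2i-k)(2i-k-2)-4i(k+1-i)=2q^2-1-(k+1)^2,\qquad q=2i-k-1.$$
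If $(k+1)^2+1=2q^2$ and $k\ge6$, then $k+1$ and $q$ are odd and $|q|\le k-1$. So both $q$ and $-q$ occur, and $\dim\ker\Theta=2$. If there is no such $q$, then $\Theta$ is invertible. Since $k+1=n-3$, the formula follows. The solutions $k+1=7,41,239,\dots$ of this Pell equation are infinite in number and grow exponentially.
\end{proof}

\begin{rem}
For $\g=\gs_2$ the weight $\mu=2\alpha$ is the first one where such a failure is possible. Indeed, $W_\alpha(n\omega)=A/\m^n$ by Proposition~\ref{rel}, and its dimension is the Hilbert--Samuel function of $A$.
\end{rem}

\end{document}
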